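\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Exact Threshold and Condensate Fraction for Sympathetic Vibrational
Condensation Beyond Mean Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that polariton optomechanical interaction condenses molecular
vibrations in the exact quantum stationary state of $N$ rapidly dephasing
molecules coupled to one polariton mode. For arbitrary loss rates and
temperature, a finite fraction of all vibrational quanta occupies a single mode
as $N\to\infty$ if and only if the pump exceeds an explicit threshold. We obtain
this fraction in closed form over a pump range that reaches 500 times the
threshold for typical organic parameters. The order is sustained by an
interference between the pump and the polariton condensate that is absent from
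existing rate equations.
\end{abstract}

\maketitle

A molecular film in an optical microcavity can host a polariton condensate at
room temperature~\cite{plumhof,keeling}. Extending this coherence to nuclear
motion is attractive, because a heavily occupied vibrational mode is predicted
to change chemical reaction rates~\cite{pannir}. Proposed routes include
Fr\"ohlich condensation~\cite{zhang,wang}, molecular phonon lasing~\cite{yin},
and condensation of infrared polaritons, recently seen in classical atomistic
simulations~\cite{ji}.

Shishkov \textit{et al.}~\cite{source} proposed a sympathetic route, in which
resonantly pumped excitons decay into a condensed polariton and a vibration.
They solved mean-field rate equations numerically, found a strongly occupied
phase-matched vibration, and estimated the threshold. Later work treated the
optomechanical response~\cite{companion} and pair entanglement~\cite{entangled}.
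Two questions remained open. The first is whether the order survives in the
exact stationary state. Mean-field dynamics of laser-type models is exact when
$N\to\infty$ at fixed time~\cite{hepp,alli,mori,carollo}, but in that order of
limits a thermal state never develops a condensate. Exact stationary states of
parametric oscillators~\cite{kher,roberts} assume equal mode losses and have no
dark reservoir. The second question is how many of the vibrational quanta
condense, since the coherence function of Ref.~\cite{source} is normalized to
the bright modes alone. Here we answer both questions for a single polariton
mode, taking the stationary state first and the large-$N$ limit afterwards.

We consider $N$ molecules, each with a dressed exciton $e_j$ and a dressed
vibration $b_j$, coupled to the ground polariton mode $a$. As in
Refs.~\cite{source,companion}, the excitons are dilute and are treated as
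bosons, and
$\omega_{\rm Pump}=\omega_{\rm Exc}=\omega_{\rm Pol}+\omega_{\rm Vib}$.
Plane-wave phases are absorbed in $e_j$ and $b_j$, so that
$B=N^{-1/2}\sum_j b_j$ is the phase-matched vibration. An exciton is created
either by the pump or by a polariton together with a vibration. Fast exciton
dephasing turns the sum of these two amplitudes into one jump operator
(Supplementary Materials (SM) Section~I),
\begin{equation}\label{jump}
L_j=e_j^\dagger\Big(\sqrt W-\sqrt{G/N}\;a\,b_j\Big).
\end{equation}
Here $W$ is the pump rate per molecule and $G$ is the optomechanical constant of
Ref.~\cite{source} at resonance. With
$\mathcal D[J]\rho=J\rho J^\dagger-\frac12\{J^\dagger J,\rho\}$, the master
equation is
\begin{multline}\label{master}
\dot\rho=\kappa\mathcal D[a]\rho+\sum_j\Big\{\mathcal D[L_j]
+\mathcal D[L_j^\dagger]+\gamma_e\mathcal D[e_j]\\
+\gamma_v(\bar n+1)\mathcal D[b_j]+\gamma_v\bar n\,\mathcal D[b_j^\dagger]
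+\Gamma_v\mathcal D[b_j^\dagger b_j]\Big\}\rho .
\end{multline}
The rates $\kappa,\gamma_e,\gamma_v>0$ describe polariton, exciton and
vibrational decay. The rate $\Gamma_v\ge0$ describes vibrational dephasing, and
$\bar n\ge0$ is the thermal occupation. We write $\gamma_2=\gamma_v+\Gamma_v$.
All dark excitons and dark vibrations are retained, and no factorization is
assumed.

The threshold turns out to be
\begin{equation}\label{threshold}
W_c=\frac{\gamma_e\gamma_2}{\gamma_e+\gamma_2}\Big(\frac{\kappa}{G}+\bar n\Big).
\end{equation}
For $W>W_c$, let $I_*$ be the unique positive root of
\begin{equation}\label{root}
\frac{GW}{\gamma_2+I_*}\Big(1+\frac{\gamma_2}{\gamma_e}\Big)
=\kappa+G\bar n+\kappa I_*\Big(\frac1{\gamma_e}+\frac1{\gamma_v}\Big),
\end{equation}
and define
\begin{equation}\label{star}
\beta=\frac{GW}{\gamma_2+I_*},\quad
X_*=\frac{\beta I_*}{\gamma_2+I_*},\quad
v_*=G\bar n+\frac{\kappa I_*}{\gamma_v}.
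\end{equation}

\textit{Theorem.} Fix all parameters, with $G,W>0$. The stationary states of
Eq.~(\ref{master}), defined in SM Section~I, behave as follows when
$N\to\infty$.

(i) If $W\le W_c$, the polariton mode and every vibrational mode have
occupation $o(N)$.

(ii) If $W>W_c$, both $a$ and $B$ are condensed:
\begin{equation}\label{lower}
\liminf\frac{\av{a^\dagger a}}N\ge\frac{I_*}G,\qquad
\liminf\frac{\av{B^\dagger B}}N\ge\frac{r_0^2I_*}G .
\end{equation}
Here $r_0=w/(w+\gamma_2+w^2/\gamma_0)$, $w=\sqrt{GW}$ and
$\gamma_0=\min(\gamma_e,\kappa)$. Every vibrational mode orthogonal to $B$ has
occupation $O(1)$.

(iii) Suppose that $W>W_c$ and
\begin{equation}\label{window}
\beta I_*\le\kappa\gamma_2,\qquad GW\le4\gamma_v(\kappa+\beta).
\end{equation}
Both conditions hold, for example, if $GW\le\kappa\min(\gamma_2,4\gamma_v)$.
Then, for every $k\ge1$,
\begin{equation}\label{limits}
\begin{aligned}
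\frac{\av{a^{\dagger k}a^k}}{N^k}&\to\Big(\frac{I_*}G\Big)^k,&
\frac{\av{B^{\dagger k}B^k}}{N^k}&\to\Big(\frac{X_*}G\Big)^k,\\
\av{b_j^\dagger b_j}&\to\frac{v_*}G,&
\av{e_j^\dagger e_j}&\to\frac{v_*+\kappa-\beta}G,
\end{aligned}
\end{equation}
and $\av{aB}/N\to\sqrt{I_*X_*}/G$.

Statement (ii) is the Penrose--Onsager criterion~\cite{penrose} applied to all
$N$ vibrational modes. Statement (iii) adds that the condensate is coherent to
all orders and that its phase is locked to the polariton phase.

The proof is given in SM Sections~I--IV. The large-$N$ limit of a stationary
state is an invariant probability measure of
\begin{equation}\label{ode}
\begin{aligned}
2\dot\alpha&=(m-v-\kappa)\alpha+wx^*,\\
2\dot x&=-(\gamma_2+I)x+w\alpha^*,\\
\dot m&=w^2-2y-I(m-v)-\gamma_em,\\
\dot v&=y+I(m-v)-\gamma_v(v-G\bar n),
\end{aligned}
\end{equation}
where $I=|\alpha|^2$ and $y=w\Rea(\alpha x)$. The variables $\alpha$ and $x$ are
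the amplitudes of $a$ and $B$ multiplied by $\sqrt{G/N}$. The variables $m$ and
$v$ are the exciton and vibration numbers per molecule multiplied by $G$.
Equations~(\ref{ode}) have an uncondensed solution at every pump, so they cannot
prove condensation by themselves. The central step is to show that, above
threshold, quantum fluctuations remove all weight from this solution. This
requires control of every amplitude scale between $1$ and $\sqrt N$.

In terms of the pump parameter $\varkappa_{\rm Pump}=NW/\gamma_e$ of
Ref.~\cite{source}, Eq.~(\ref{threshold}) reduces to the earlier estimate
$N\kappa/G$ when $\gamma_e\ll\gamma_2$ and $\bar n\ll\kappa/G$. Outside this
regime the threshold does depend on vibrational relaxation. It also has a
thermal floor that no increase of the cavity quality factor can remove.

The vibrational order differs more strongly from the earlier theory. The terms
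proportional to $w$ in Eqs.~(\ref{ode}) come from the cross term of the two
amplitudes in Eq.~(\ref{jump}). This is the interference behind resonant Raman
gain and coherent population trapping~\cite{arimondo}, and related mean-field
descriptions are familiar for lasers with Raman-active media~\cite{raman}. The
rate equations of Ref.~\cite{source} do not contain it. They feed $B$ only from
the bright exciton population, and their condensate density vanishes as
$1/\Gamma_{\rm Exc}$ when the exciton dephasing rate $\Gamma_{\rm Exc}$ grows at
fixed $G$ and $W$ (SM Section~V). The theorem shows that the density is finite
in this very limit. The condensate needs no phase memory in the excitons.

Permutation symmetry gives, for $i\ne j$,
$\av{b_i^\dagger b_j}=(\av{B^\dagger B}-\av{b_j^\dagger b_j})/(N-1)$. In the
range~(\ref{window}), the first-order coherence between any two molecules
therefore tends to the condensate fraction
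\begin{equation}\label{fraction}
f=\frac{X_*}{v_*}\le
\frac{\gamma_e\gamma_v+(\gamma_e+\gamma_v)I_*}{(\gamma_e+\gamma_2)(\gamma_2+I_*)},
\end{equation}
with equality at $\bar n=0$. Long-lived excitons give a small fraction near
threshold, because most polaritons are then emitted by dark excitons. The
fraction becomes large when $I_*$ approaches $\gamma_2$, or when the excitons
are short-lived. For $\Gamma_v=\bar n=0$ we have
$f\ge\gamma_e/(\gamma_e+\gamma_v)$, and (\ref{window}) holds in an interval
above $W_c$. Condensation can thus be arbitrarily close to complete.

\begin{table}
\caption{\label{tab}Occupations per molecule and condensate fraction, evaluated
from Eqs.~(\ref{root}) and (\ref{star}) with the room-temperature parameters of
SM Section~V. All rows satisfy Eq.~(\ref{window}).}
\begin{ruledtabular}
\begin{tabular}{rcccc}
$W/W_c$&Polaritons&Mode $B$&Excitons&$f$\\ \hline
2&$1.1\times10^{-5}$&$7.0\times10^{-8}$&$2.8\times10^{-3}$&0.0002\\
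10&$9.8\times10^{-5}$&$2.9\times10^{-6}$&$2.9\times10^{-3}$&0.0063\\
100&$8.6\times10^{-4}$&$1.6\times10^{-4}$&$3.2\times10^{-3}$&0.12\\
500&$2.9\times10^{-3}$&$1.2\times10^{-3}$&$4.0\times10^{-3}$&0.30
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} applies these results to an organic microcavity. At twice the
threshold only $0.02\%$ of the vibrational quanta are condensed. At 500 times
the threshold the fraction is $30\%$, while the exciton density has grown by
less than one half. The angle-resolved Raman probe of Ref.~\cite{source} could
test this. Its phase-matched direction measures the occupation $NX_*/G$, and the
other directions measure the background $(v_*-X_*)/G$.

In conclusion, sympathetic vibrational condensation is a phase transition of the
exact stationary state, with threshold~(\ref{threshold}) and condensate
fraction~(\ref{fraction}). The result has definite limits. We keep one polariton
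mode, as does in effect the analytic threshold estimate of Ref.~\cite{source},
so we do not describe the thermal tail of a planar cavity. Beyond the
range~(\ref{window}) we prove condensation and the linear stability of the
solution~(\ref{star}), but we do not exclude coexisting attractors. Finite-$N$
corrections and entanglement are not addressed.

\begin{thebibliography}{99}
\bibitem{plumhof}J.~D. Plumhof \textit{et al.}, Nat. Mater. \textbf{13}, 247 (2014).
\bibitem{keeling}J. Keeling and S. K\'ena-Cohen, Annu. Rev. Phys. Chem. \textbf{71}, 435 (2020).
\bibitem{pannir}S. Pannir-Sivajothi \textit{et al.}, Nat. Commun. \textbf{13}, 1645 (2022).
\bibitem{zhang}Z. Zhang, G.~S. Agarwal, and M.~O. Scully, arXiv:1810.07883.
\bibitem{wang}X. Wang and J. Wang, arXiv:2209.05086.
\bibitem{yin}B. Yin \textit{et al.}, arXiv:2604.23998.
\bibitem{ji}X. Ji and T.~E. Li, arXiv:2610.41133.
\bibitem{source}V.~Yu. Shishkov, E.~S. Andrianov, S. Tretiak, K.~B. Whaley, and A.~V. Zasedatelev, Phys. Rev. Lett. \textbf{133}, 186903 (2024); arXiv:2309.08498.
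\bibitem{companion}V.~Yu. Shishkov, E.~S. Andrianov, and A.~V. Zasedatelev, Phys. Rev. B \textbf{110}, 134321 (2024).
\bibitem{entangled}V.~Yu. Shishkov \textit{et al.}, arXiv:2508.10809.
\bibitem{hepp}K. Hepp and E.~H. Lieb, Helv. Phys. Acta \textbf{46}, 573 (1973).
\bibitem{alli}G. Alli and G.~L. Sewell, J. Math. Phys. \textbf{36}, 5598 (1995).
\bibitem{mori}T. Mori, arXiv:1212.6726.
\bibitem{carollo}F. Carollo and I. Lesanovsky, Phys. Rev. Lett. \textbf{126}, 230601 (2021).
\bibitem{kher}K.~V. Kheruntsyan and K.~G. Petrosyan, Phys. Rev. A \textbf{62}, 015801 (2000).
\bibitem{roberts}D. Roberts and A.~A. Clerk, arXiv:2208.05451.
\bibitem{penrose}O. Penrose and L. Onsager, Phys. Rev. \textbf{104}, 576 (1956).
\bibitem{arimondo}E. Arimondo, Prog. Opt. \textbf{35}, 257 (1996).
\bibitem{raman}\textit{Operational regimes of lasers based on gain media with a large Raman scattering cross-section}, arXiv:2203.16448.
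\bibitem{kessler}E.~M. Kessler, Phys. Rev. A \textbf{86}, 012126 (2012).
\bibitem{davies}E.~B. Davies, Am. J. Math. \textbf{109}, 319 (1987).
\bibitem{benaim}M. Bena\"im, \textit{Stochastic persistence}, arXiv:1806.08450.
\bibitem{goh}B.~S. Goh, Am. Nat. \textbf{111}, 135 (1977).
\end{thebibliography}

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\section*{Supplementary Materials}

We write $m_j=e_j^\dagger e_j$, $v_j=b_j^\dagger b_j$, $\eta=\sqrt{G/N}$ and
$\Rea A=(A+A^\dagger)/2$. The adjoint of the generator in Eq.~(\ref{master}) is
$\mathcal L^*$, and $J$ runs over all jump operators, rates included. Constants
$c,C>0$ do not depend on $N$.

\section{Master equation and its stationary state}

\textit{Origin of the model.} In the rotating frame, the pump and the resonant
part of the optomechanical interaction of Refs.~\cite{source,companion} give
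\[
H=\sum_je_j^\dagger\Big(\Omega_{\rm P}-\frac{g}{\sqrt N}ab_j\Big)+{\rm h.c.}
=\frac{\sqrt{\Gamma_{\rm Exc}}}{2}\sum_j(L_j+L_j^\dagger),\qquad
W=\frac{4\Omega_{\rm P}^2}{\Gamma_{\rm Exc}},\quad G=\frac{4g^2}{\Gamma_{\rm Exc}}.
\]
Here $\Omega_{\rm P}$ is the pump amplitude and $g=\Lambda\Omega_R\cos\varphi_0$,
with Huang--Rhys factor $\Lambda^2$, collective Rabi frequency $\Omega_R$ and
Hopfield angle $\varphi_0$. The dephasing $\Gamma_{\rm Exc}\mathcal D[m_j]$ damps
coherences between adjacent values of $m_j$ at the rate $\Gamma_{\rm Exc}/2$.
Their standard elimination~\cite{kessler}, for $\Gamma_{\rm Exc}\to\infty$ at
fixed $G$ and $W$, leaves
\[
-\tfrac12\sum_j\big([L_j^\dagger,[L_j,\rho]]+[L_j,[L_j^\dagger,\rho]]\big)
=\sum_j\big(\mathcal D[L_j]+\mathcal D[L_j^\dagger]\big)\rho .
\]
From here on Eq.~(\ref{master}) is the model, and no further approximation is
made.

\textit{Definition of the stationary state.} Let
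$\Theta=a^\dagger a+\sum_j(2m_j+v_j)$, and project all jump operators onto
$\Theta\le\Theta_{\max}$. The resulting finite-dimensional equation has a unique
stationary state. Indeed, the support of a stationary state is invariant under
all annihilation operators, so it contains the vacuum. If there were two
stationary states, the positive and negative parts of their difference would be
stationary and would have orthogonal supports, which is impossible.

By uniqueness, this state is invariant under permutations of the molecules and
under the U(1) symmetry $a\to e^{i\theta}a$, $b_j\to e^{-i\theta}b_j$. A
stationary state of Eq.~(\ref{master}) means any limit point of these states as
$\Theta_{\max}\to\infty$ at fixed $N$. The next estimate shows that such limit
points exist.

\textit{Total excitation number.} We adapt the exponential-weight method of
Davies~\cite{davies}. In the truncated model put
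$\sigma=e^{\tau\Theta/2}\rho\,e^{\tau\Theta/2}$ and
$J_\pm=e^{\pm\tau\Theta/2}Je^{\mp\tau\Theta/2}$. Stationarity of $\Tr\sigma^2$
reads
\begin{equation}\label{HS}
\sum_J\big[\Tr(\sigma J_+\sigma J_+^\dagger)-\Rea\Tr(\sigma^2J_-^\dagger J_+)\big]=0 .
\end{equation}
We use $2\Tr(\sigma A\sigma A^\dagger)\le\Tr(\sigma^2\{A,A^\dagger\})$, which is
the statement $\|[A,\sigma]\|_2^2\ge0$.

The operator $e_j^\dagger ab_j$ commutes with $\Theta$. Hence
$(L_j)_\pm=Y\pm A\sinh\tau$, where $A=\sqrt We_j^\dagger$ and
$Y=L_j+(\cosh\tau-1)A$. The pair $L_j,L_j^\dagger$ therefore contributes to
Eq.~(\ref{HS})
\[
-\|[Y,\sigma]\|_2^2+\sinh^2\!\tau\,\big[2\Tr(\sigma A\sigma A^\dagger)
+\Tr(\sigma^2\{A,A^\dagger\})\big]\le2W\sinh^2\!\tau\,\Tr[\sigma^2(2m_j+1)].
\]
In the same way, $\gamma_v\bar n(\mathcal D[b_j]+\mathcal D[b_j^\dagger])$
contributes at most $C\tau^2\Tr[\sigma^2(2v_j+1)]$, and dephasing contributes at
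most zero. A pure loss $\gamma\mathcal D[A]$ with $A=a,e_j,b_j$ contributes at
most $\gamma\Tr\sigma^2[\frac12-(1-e^{-\tau})A^\dagger A]$. For a small fixed
$\tau>0$ the losses dominate the $O(\tau^2)$ terms, so that
\[
\Tr(\sigma^2\Theta)\le C_1N\Tr\sigma^2 .
\]
Let $\Pi$ project onto $\Theta\le2C_1N$. Then
$\frac12\|\sigma\|_2^2\le\Tr(\Pi\sigma^2)\le\|\sigma\|_2\Tr(\Pi\sigma)
\le\|\sigma\|_2\,e^{2\tau C_1N}$. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{expmom}
\av{e^{\tau\Theta/2}}=\Tr(\sigma e^{-\tau\Theta/2})
\le\|\sigma\|_2\,(1-e^{-\tau})^{-N-1/2}\le e^{CN},
\end{equation}
uniformly in $\Theta_{\max}$. The truncated states thus have trace-norm limit
points, and the boundary terms vanish exponentially in $\Theta_{\max}$. Every
limit point obeys Eq.~(\ref{expmom}). It also obeys $\av{\mathcal L^*A}=0$ for
polynomials $A$ and for the smooth bounded functions of quadratures used below.
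By Eq.~(\ref{expmom}), there is a constant $R_0$ with
$\limsup_N\av{(\Theta/N)^k}\le R_0^k$ for all $k$.

\textit{Single molecules.} Put $t=m_j+v_j$ and $\Delta(t)=(t+1)^k-t^k$. The pair
$L_j,L_j^\dagger$ contributes to $\mathcal L^*t^k$
\[
W[(m_j+1)\Delta(t)-m_j\Delta(t-1)]-\sqrt W\eta\,\Rea[a^\dagger b_j^\dagger\Delta(t)] .
\]
The first term is at most $C(t+1)^{k-1}$. The mean of the second is at most
$C\av{(t+1)^k}^{1/2}\av{(t+1)^{k-1}a^\dagger a/N}^{1/2}$. The baths contribute at
most $-c\,t^k+C$. Young's inequality gives
$\av{t^k}\le C_k[1+\av{(a^\dagger a/N)^k}]$, which is bounded in $N$.

We call an operator $O(N^{-p})$ if it is $N^{-p}$ times a fixed polynomial in
$\eta a$, $\eta a^\dagger$, single-molecule operators and their averages over
the molecules. If $O_1=O(N^{-p_1})$, $O_2=O(N^{-p_2})$ and $F$ is bounded, the
moment bounds give $|\av{O_1FO_2}|\le C\|F\|N^{-p_1-p_2}$.

\section{Macroscopic limit and phase locking}

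Define $\hat\alpha=\eta a$, $\hat x=\eta B$, $\hat m=\eta^2\sum_jm_j$,
$\hat v=\eta^2\sum_jv_j$, $\hat I=\hat\alpha^\dagger\hat\alpha$ and
$\hat D=\hat m-\hat v$. Direct computation gives
\begin{equation}\label{heis}
\begin{aligned}
2\mathcal L^*a&=(\hat D-\kappa)a+wB^\dagger,\\
2\mathcal L^*B&=-(\gamma_2+\hat I)B+wa^\dagger+GN^{-3/2}\textstyle\sum_jm_jb_j,\\
\mathcal L^*\hat m&=w^2-2w\Rea(\hat\alpha\hat x)-\hat I\hat D-\gamma_e\hat m-\hat R,\\
\mathcal L^*\hat v&=w\Rea(\hat\alpha\hat x)+\hat I\hat D-\gamma_v(\hat v-G\bar n)+\hat R,
\end{aligned}
\end{equation}
where $\hat R=\eta^4\sum_jm_j(v_j+1)=O(N^{-1})$.

Commutators among $\hat\alpha,\hat x,\hat m,\hat v$ and their adjoints are
$O(N^{-1})$. For polynomials $P,Q$ in these operators, the last term in
\[
\mathcal L^*(PQ)=(\mathcal L^*P)Q+P\mathcal L^*Q+\sum_J[J^\dagger,P][Q,J]
\]
is also $O(N^{-1})$. Take any subsequence along which all moments converge. The
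limit is a positive functional on commutative polynomials, and its moments grow
at most geometrically by Section~I. By the spectral theorem it is a compactly
supported probability measure $\mu$ on the variables $(\alpha,x,m,v)$. This
measure is U(1) invariant, and $m,v\ge0$ on its support.

Stationarity gives $\int\dot P\,d\mu=0$, where the dot refers to
Eqs.~(\ref{ode}). The identity extends to $C^1$ functions by polynomial
approximation, so $\mu$ is invariant under the flow. In particular, orbits in
its support are bounded for all $t\in\mathbb R$. It suffices to prove the
theorem along every such subsequence. A bar will denote the average over $\mu$.

Put $X=|x|^2$, $D=m-v$, $n=G\bar n$ and $D_0=w^2/\gamma_e-n$.

\textit{Lemma 1.} Every point in the support of $\mu$ either has $\alpha x$ real
and positive, or is the uncondensed point
$\mathcal O=(\alpha,x,m,v)=(0,0,w^2/\gamma_e,n)$.

\textit{Proof.} For any $\theta$, the pair $\zeta_1=\Rea(e^{i\theta}\alpha)$,
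$\zeta_2=\Rea(e^{-i\theta}x)$ solves the real linear system
\[
2\dot\zeta_1=(D-\kappa)\zeta_1+w\zeta_2,\qquad
2\dot\zeta_2=-(\gamma_2+I)\zeta_2+w\zeta_1 .
\]
For a nonzero solution, $\zeta_1\zeta_2$ can cross zero only upwards, since its
derivative there is $w|\zeta|^2/2$. Suppose that $\zeta_1\zeta_2\le0$ at some
time. Then $\zeta_1\zeta_2<0$ at all earlier times, so
$d\zeta_2^2/dt\le-\gamma_2\zeta_2^2$ and $\zeta_2$ is unbounded in the past.
This is impossible. Hence, for each $\theta$, either $\zeta=0$ or
$\zeta_1\zeta_2>0$. It follows that $\alpha=x=0$ or $\alpha x>0$. The only
bounded orbit with $\alpha=x=0$ is $\mathcal O$. $\square$

On the support we therefore have $y=w\sqrt{IX}\ge0$, and Eqs.~(\ref{ode}) give
\begin{equation}\label{pop}
\begin{aligned}
\dot I&=(D-\kappa)I+y,&\dot X&=-(\gamma_2+I)X+y,\\
\dot m+\dot I&=w^2-y-\kappa I-\gamma_em,&\dot v-\dot I&=\kappa I-\gamma_v(v-n).
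\end{aligned}
\end{equation}
The second equation gives $\bar y=\overline{(\gamma_2+I)X}$. We combine this
with $2y\le(\gamma_2+I)X+w^2I/(\gamma_2+I)$ and Jensen's inequality to obtain
\begin{equation}\label{ybound}
\bar y\le\frac{w^2\bar I}{\gamma_2+\bar I}.
\end{equation}

\section{Condensation threshold}

\textit{Below threshold.} Suppose that a bounded quantity $h$ obeys
$\dot h-\dot I=\kappa I-\gamma h$. Averaging the derivative of $(h-I)^2$ gives
\[
(\kappa+\gamma)\overline{Ih}=\kappa\overline{I^2}+\gamma\overline{h^2}.
\]
By Eq.~(\ref{pop}), this applies to $h_v=v-n$ with $\gamma=\gamma_v$. It also
applies to $h_m=w^2/\gamma_e-m-Z$ with $\gamma=\gamma_e$, where
$Z(t)=\int_0^\infty e^{-\gamma_et'}y(t-t')\,dt'\ge0$. Since
$D=D_0-h_m-h_v-Z$, we find
\[
\kappa\bar I=\bar y+\overline{ID}\le
\Big(\frac{w^2}{\gamma_2}+D_0\Big)\bar I-\frac{\kappa}{\kappa+\gamma_v}\overline{I^2}.
\]
The condition $W\le W_c$ is equivalent to $w^2/\gamma_2+D_0\le\kappa$. In that
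case $I=0$ almost surely, and $\mu$ is concentrated at $\mathcal O$.

By permutation symmetry, every vibrational mode orthogonal to $B$ has occupation
$(N\av{v_j}-\av{B^\dagger B})/(N-1)=O(1)$, and the matrix $\av{b_i^\dagger b_j}$
has $B$ as an eigenmode. This proves (i) and the last claim of (ii).

\textit{Lemma 2.} If $W>W_c$, then $\mu(\{\mathcal O\})=0$.

The proof uses logarithmic test functions, an idea from classical persistence
theory~\cite{benaim}. We apply them to the two commuting quadratures
$q=(q_a,q_B)=(\Rea a,\Rea B)$, which are not rescaled with $N$. Probabilities
$\mathbb P$ refer to the joint distribution of these quadratures.

\textit{Step 0: stationarity for functions of $q$.} Let $h(q)$ be smooth and
bounded, with bounded derivatives $h_i,h_{ik},\dots$ up to fourth order. The
indices take the values $a,B$, and repeated indices are summed. Put
$J_i=[J,q_i]$ and $J_{ik}=[J_i,q_k]$. Every $J_{ik}$ commutes with $q$, so that
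exactly
\[
[J,h]=J_ih_i-\tfrac12J_{ik}h_{ik}.
\]
With $Z_i=J^\dagger J_i$ we have $\mathcal D^*[J]q_i=-\Rea Z_i$, and
\[
\mathcal D^*[J]h=-\Rea(J^\dagger[J,h])
=-\tfrac12\{\Rea Z_i,h_i\}-\tfrac12\Rea[Z_i,h_i]+\tfrac12\Rea(J^\dagger J_{ik}h_{ik}).
\]
For a molecular jump operator, $J_i=O(N^{-1/2})$ and $J_{ik}=O(N^{-1})$.
Moreover $[Z_i,q_k]=J^\dagger J_{ik}-J_k^\dagger J_i$, and further commutators
with $q$ are $O(N^{-3/2})$. The terms with $J^\dagger J_{ik}$ cancel, leaving
\[
\mathcal D^*[J]h=\tfrac12\{\mathcal D^*[J]q_i,h_i\}+\tfrac12J_i^\dagger h_{ik}J_k .
\]
The error consists of $O(N^{-3/2})$ operators multiplying third and fourth
derivatives of $h$. For $J=\sqrt\kappa\,a$ the formula is exact. We sum over $J$
and use Eq.~(\ref{heis}) to obtain
\begin{equation}\label{stat}
\av{Mq\cdot\nabla h}+E(h)+\frac12\sum_J\av{J_i^\dagger h_{ik}J_k}=O(N^{-1/2}),
\qquad M=\frac12\begin{pmatrix}D_0-\kappa&w\\w&-\gamma_2\end{pmatrix},
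\end{equation}
where
\[
E(h)=\tfrac12\Rea\av{(\hat D-D_0)\,q_ah_a-\hat I\,q_Bh_B}.
\]
The right side of Eq.~(\ref{stat}) depends on $h$ only through the bounds on its
derivatives. Since $\sum_J\av{J_i^\dagger J_i}\le C$, the diffusion term is at
most $C\|\nabla^2h\|_\infty$.

Let $S_\delta$ be the strip $\min(|q_a|,|q_B|)\le\delta\sqrt N$. Suppose that
$q_ah_a$ and $q_Bh_B$ are bounded by one and supported in $S_\delta$. By the
Cauchy--Schwarz inequality,
\[
|E(h)|^2\le\av{(\hat D-D_0)1_{S_\delta}(\hat D-D_0)}+\av{\hat I\,1_{S_\delta}\hat I}.
\]
The right side is the mass of a closed set under a positive measure in the
variable $\eta q$. The moments of this measure converge to those of a compactly
supported measure, so it converges weakly. Hence
\begin{equation}\label{eps}
\limsup_N|E(h)|^2\le\epsilon(\delta)^2:=
\int_{\min(|\Rea\alpha|,|\Rea x|)\le\delta\sqrt G}\big[(D-D_0)^2+I^2\big]\,d\mu .
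\end{equation}
By Lemma~1 and U(1) invariance, the set $\Rea\alpha\,\Rea x=0$ carries no mass
outside $\mathcal O$. The integrand vanishes at $\mathcal O$. Thus
$\epsilon(\delta)\to0$ as $\delta\to0$.

For $W>W_c$ we have $\det M<0$. The symmetric matrix $M$ then has eigenvalues
$\lambda_+>0>\lambda_-$ and eigenvectors $(1,\xi_\pm)$, with $\xi_+>0>\xi_-$ and
\begin{equation}\label{eig}
2\lambda_\pm=D_0-\kappa+w\xi_\pm=w/\xi_\pm-\gamma_2 .
\end{equation}

\textit{Step 1: no weight at bounded $q$.} Put $q_+=q_a+\xi_+q_B$. Pass to a
subsequence along which the law of $q$ converges vaguely to a measure $\nu$, and
the positive measure $F\mapsto\sum_J\av{[J,q_+]^\dagger F(q)[J,q_+]}$ converges
vaguely to $\Sigma$. Both limits are finite. The cavity loss alone gives
$\Sigma\ge\kappa\nu/4$.

Let $g$ be smooth, even, nondecreasing in $|u|$, equal to $u^2$ near $u=0$ and
constant for large $|u|$. Let $\vartheta$ be a smooth compactly supported
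function equal to one near the origin. Insert
$h=\ell^2g(q_+/\ell)\vartheta(q/R)$ in Eq.~(\ref{stat}). As $N\to\infty$,
$E(h)\to0$ by Eq.~(\ref{eps}).

Next let $R\to\infty$. Diffusion terms containing derivatives of $\vartheta$ are
$O(1/R)$. The drift term containing $\nabla\vartheta$ is bounded and supported
at $|q|\sim R$, so it vanishes because $\nu$ is finite. We obtain
\[
\lambda_+\int\ell\,q_+g'(q_+/\ell)\,d\nu+\frac12\int g''(q_+/\ell)\,d\Sigma=0 .
\]
The first term is nonnegative. As $\ell\to\infty$, the second tends to
$\Sigma(\mathbb R^2)$. Hence $\Sigma=0$ and $\nu=0$. In other words,
$\mathbb P(|q|\le R)\to0$ for every fixed $R$.

\textit{Step 2: no weight near the axes.} Take $h=\tanh q_a\tanh q_B$. All terms
in Eq.~(\ref{stat}) are bounded, except possibly the off-diagonal part of the
drift. Therefore
\[
\av{q_B\tanh q_B\,\operatorname{sech}^2q_a+q_a\tanh q_a\,\operatorname{sech}^2q_B}\le C .
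\]
Both terms are nonnegative. For large $R$ this gives
$\mathbb P(\min(|q_a|,|q_B|)\le K,\ |q|>R)\le C_K/R$. Together with Step~1,
\begin{equation}\label{axes}
\mathbb P\big(\min(|q_a|,|q_B|)\le K\big)\to0\quad\text{for every fixed }K .
\end{equation}

\textit{Step 3: no weight at intermediate scales.} Put $\xi=q_B/q_a$. On the
quadrants $\pm\xi>0$ define
\[
d_\pm=\big(q_B^{-2}+\xi_\pm^{-4}q_a^{-2}\big)^{-1/2},
\]
and set $d_\pm=0$ elsewhere. On its quadrants $d_\pm$ is comparable to
$\min(|q_a|,|q_B|)$. It also satisfies $d_\pm\le|q|$ and
$|\nabla^kd_\pm|\le C|q|^{1-k}$. With $\omega=d_\pm^2/q_B^2\in(0,1)$ we have
\[
q_B\partial_B\ln d_\pm=\omega,\qquad
q_a\partial_a\ln d_\pm=1-\omega=\omega\,\xi^2/\xi_\pm^4 .
\]
Equation~(\ref{eig}) then yields the identity
\begin{equation}\label{key}
Mq\cdot\nabla\ln d_\pm=\lambda_\pm
+\frac{w\omega}{2}\,\frac{(\xi-\xi_\pm)(\xi^3-\xi_\pm^3)}{\xi\,\xi_\pm^4}.
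\end{equation}
The last term vanishes or has the sign of $\xi$. Hence
$\pm Mq\cdot\nabla\ln d_\pm\ge|\lambda_\pm|$.

Fix $K\ge1$ and $\delta>0$. Choose a smooth function $0\le\chi\le1$ that equals
one on $[2K,\delta\sqrt N]$, vanishes outside $[K,2\delta\sqrt N]$, and obeys
$|\chi^{(k)}(u)|\le C_ku^{-k}$. Take $h=\int_0^{d_\pm}\chi(u)\,du/u$. This
function vanishes near the axes, is smooth, and satisfies
$|\nabla^kh|\le CK^{-k}$ for $1\le k\le4$. The functions $q_ah_a$ and $q_Bh_B$
are bounded by one and supported in $S_{C\delta}$.
Equations~(\ref{stat}), (\ref{eps}) and (\ref{key}) give
\[
|\lambda_\pm|\limsup_N\mathbb P\big(2K\le d_\pm\le\delta\sqrt N\big)
\le\epsilon(C\delta)+C/K^2 .
\]
We combine this with Eq.~(\ref{axes}) and with weak convergence on an open ball:
\[
\mu(\{\mathcal O\})\le\liminf_N\mathbb P(|q|<\delta\sqrt N)
\le C\epsilon(C\delta)+C/K^2 .
\]
Letting $\delta\to0$ and $K\to\infty$ proves Lemma~2. $\square$

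\section{Long-range order and condensate fraction}

Let $W>W_c$. By Lemmas~1 and~2, $I>0$ and $X>0$ almost surely.

\textit{Bounds at every pump.} Equation~(\ref{pop}) gives
$\dot m+\dot I\le w^2-\gamma_0(m+I)$. On bounded orbits this implies
$I+D\le m+I\le w^2/\gamma_0$. The ratio $r=\sqrt{X/I}$ obeys
\[
2\dot r=w(1-r^2)-(\gamma_2+I+D-\kappa)r .
\]
For $r<r_0$ we have $2\dot r\ge w(1-r/r_0)>0$, so $r$ would reach zero at a
finite earlier time. A sufficiently large $r$ would diverge at a finite earlier
time. Both are impossible. Hence $r_0\le r\le C$ on the support, apart from
$\mathcal O$.

If a finite quantity $h$ has a bounded time derivative, then
$\overline{\dot h}=0$. To see this, apply invariance to $\ell\arctan(h/\ell)$
and let $\ell\to\infty$. For $h=\ln I$ and $h=\ln X$ we get
\[
\kappa-\bar D=w\bar r,\qquad\gamma_2+\bar I=w\,\overline{r^{-1}} .
\]
Since $\bar r\,\overline{r^{-1}}\ge1$, it follows that
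$\kappa-\bar D\ge w^2/(\gamma_2+\bar I)$. On the other hand,
Eqs.~(\ref{pop}) and (\ref{ybound}) give
\[
\bar D=\frac{w^2-\bar y-\kappa\bar I}{\gamma_e}-n-\frac{\kappa\bar I}{\gamma_v}
\ge\frac{w^2\gamma_2}{\gamma_e(\gamma_2+\bar I)}-n
-\kappa\bar I\Big(\frac1{\gamma_e}+\frac1{\gamma_v}\Big).
\]
Thus, with $\bar I$ in place of $I_*$, the left side of Eq.~(\ref{root}) is at
most the right side. The left side decreases and the right side increases, so
$\bar I\ge I_*$. Then $\bar X\ge r_0^2I_*$, which proves (ii).

\textit{Exact values.} Put $s=\gamma_2+I_*$. Equations~(\ref{root}) and
(\ref{star}) describe a fixed point of Eq.~(\ref{pop}), with
\[
y_*=\beta I_*=sX_*,\qquad D_*=\kappa-\beta,\qquad w^2=\beta s .
\]
Let $\delta$ now denote the deviation from this point, and put
$u_1=\sqrt{I/I_*}$ and $u_2=\sqrt{X/X_*}$. We use the function
\[
V=\tfrac12(\delta m^2+\delta v^2)+(\kappa+\beta)U,\qquad
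U=I-I_*\ln I+X-X_*\ln X ,
\]
whose logarithmic part is of Volterra type~\cite{goh}. The equations of motion
give $d\ln I/dt=\delta D+\beta(u_2/u_1-1)$ and
$d\ln X/dt=-\delta I+s(u_1/u_2-1)$. Therefore
\begin{align*}
\dot U&=\delta I\,\delta D-\delta I\,\delta X
-y_*(u_1-u_2)^2\Big(1+\frac1{u_1u_2}\Big),\\
\frac{d}{dt}\frac{\delta m^2+\delta v^2}{2}&=-\gamma_e\delta m^2-\gamma_v\delta v^2
-\delta y\,(2\delta D+\delta v)-I\,\delta D^2-D_*\,\delta I\,\delta D .
\end{align*}
In the term $2\delta y\,\delta D$ we insert
$\delta y=\beta\,\delta I+y_*u_1(u_2-u_1)$. All terms $\delta I\,\delta D$ then
cancel in $\dot V$, because $D_*+2\beta=\kappa+\beta$. We also use
\[
\delta I\,\delta X=\frac{\delta y^2}{w^2}-\frac{y_*I_*}{s}(u_1-u_2)^2 .
\]
Completing the square in $\delta D$ gives
\begin{multline}\label{lyap}
-\dot V=\gamma_e\delta m^2
+\Big[\gamma_v\delta v^2+\delta v\,\delta y+\frac{\kappa+\beta}{w^2}\delta y^2\Big]
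+I_*\big[u_1\delta D+\beta(u_2-u_1)\big]^2\\
+y_*(u_1-u_2)^2\Big[\frac{\kappa\gamma_2-\beta I_*}{s}+\frac{\kappa+\beta}{u_1u_2}\Big].
\end{multline}
Under conditions~(\ref{window}), all four terms are nonnegative. Since
$r_0\le r\le C$, the derivative $\dot V$ is bounded, and its average is zero.
Each term therefore vanishes almost surely.

The first and last terms give $\delta m=0$ and $u_1=u_2$. The third then gives
$\delta v=0$, and the second gives $\delta y=0$. Hence $u_1=u_2=1$. The measure
$\mu$ is thus the uniform phase average of the fixed point, with $\alpha x>0$.
This proves (iii). The simpler sufficient condition stated there follows from
$\beta I_*<w^2$.

To obtain Eq.~(\ref{fraction}), write Eq.~(\ref{root}) as
$(\gamma_e+\gamma_2)\beta=\gamma_e(\kappa+v_*)+\kappa I_*$. Substitute this in
$f=\beta I_*/(sv_*)$ and use $\kappa I_*\le\gamma_vv_*$, which is an equality at
$\bar n=0$.

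\textit{Linear stability at every pump.} The phase sum $\arg(\alpha x)$ relaxes
at the rate $(\beta+s)/2$, and the phase difference is neutral by symmetry.
Perturbations of Eq.~(\ref{pop}) proportional to $e^{zt}$ satisfy
\[
z+I_*\Big[\frac{z+\kappa}{z+\gamma_e}+\frac{z+\kappa}{z+\gamma_v}\Big]
+\frac{\beta}{s+2z}\Big[z+I_*+I_*\frac{z+\gamma_2}{z+\gamma_e}\Big]=0 .
\]
At $z=i\Omega$ the second term has a positive real part. The real part of the
third term is
\[
\frac{\beta}{s^2+4\Omega^2}\Big[2\Omega^2+I_*s
+I_*\frac{s\gamma_2\gamma_e+(s+2\gamma_e-2\gamma_2)\Omega^2}{\Omega^2+\gamma_e^2}\Big].
\]
This is positive, because the inner fraction is at least $-\gamma_2$ and
$s>\gamma_2$. The left side of the characteristic equation is analytic for
$\Rea z\ge0$, and its real part is positive there for large $|z|$. By the
minimum principle, it has no zero with $\Rea z\ge0$.

\section{Comparison with rate equations and estimates for organic microcavities}

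Consider Eqs.~(2) and (6) of Ref.~\cite{source} with one macroscopically
occupied polariton mode. Let $p_e$ and $p_B$ be the occupations of the bright
exciton and the bright vibration, divided by $N$. For large $N$ and large
$\Gamma_{\rm Exc}$, the first equation gives $p_e\simeq W/\Gamma_{\rm Exc}$. The
second gives $\gamma_2p_B=p_eI+p_B(Gp_e-I)$. To leading order,
\[
p_B\simeq\frac{W}{\Gamma_{\rm Exc}}\,\frac{I}{\gamma_2+I},
\qquad\text{whereas Eq.~(\ref{limits}) gives}\qquad
\frac{\av{B^\dagger B}}{N}\to\frac{WI_*}{(\gamma_2+I_*)^2}.
\]
At equal polariton density, the rate equations therefore underestimate the
vibrational condensate by the factor $\Gamma_{\rm Exc}/(\gamma_2+I_*)$.

Table~\ref{tab} uses the parameters of Ref.~\cite{source}, which correspond to
MeLPPP microcavities: $\kappa=2.5$~meV, $\gamma_e=0.01$~meV, $\gamma_v=2$~meV
and $\Gamma_v=1$~meV. A 200~meV vibration at 290~K has
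$\bar n\simeq3.35\times10^{-4}$. The values $\Lambda=1$, $\Omega_R=50$~meV,
$\Gamma_{\rm Exc}=10$~meV and $\cos\varphi_0\simeq1$ give $G\simeq1$~eV.

The threshold is then $W_c/\gamma_e=2.83\times10^{-3}$, which is $13\%$ above
$\kappa/G$. The first condition in Eq.~(\ref{window}) holds for
$I_*\le2.99$~meV, that is, up to $W\simeq530\,W_c$. In this range
$GW\le15.1$~meV$^2$ and $4\gamma_v\kappa=20$~meV$^2$, so the second condition
holds too.

The table entries are evaluations of the closed formulas. In this material
$\Gamma_{\rm Exc}$ exceeds $\kappa$ and $\gamma_2+I_*$ only by a factor of about
two to four. The entries are therefore exact for the large-$N$ limit of
Eq.~(\ref{master}), but are only estimates for a real device.

\end{document}
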